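\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Me}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\He}{He}

\begin{document}

\title{\bf Exact rates of normal approximation for stabilizing functionals}
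\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sums of exponentially stabilizing scores approach the normal law in the Kolmogorov distance at least as fast as the reciprocal of their standard deviation $\sigma$, and this rate has been presumed optimal. We determine the exact asymptotics of the distance, for Poisson and for binomial input, when the scores have moments of all orders. For homogeneous functionals it equals
$$
\frac1{\sqrt{2\pi}}\Big(\frac{\ell}{2\sigma}+\frac{|\kappa_3|}{6\sigma^3}\Big)+o\Big(\frac1\sigma\Big),
$$
where $\kappa_3$ is the third cumulant and $\ell\ge0$ is a lattice span determined by the add-one cost. No smoothness or non-lattice hypothesis is imposed.

On general metric spaces, with variances of volume or surface order, we obtain the same formula, as well as Edgeworth and local expansions of every order, under conditions on the law of the add-one cost. Binomial input requires no separate stabilization or variance hypothesis. We apply the results to nearest neighbors graphs, clique counts, and the intrinsic volumes and vertex number of random polytopes. For the volume of the Voronoi approximation of a smooth set, the presumed optimal rate turns out not to be optimal.
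\end{abstract}

\section{Introduction}

Let $(\XX,\mathcal F,\Q)$ be a probability space carrying a semi-metric $\dd$. Write $\P_s$, $s\ge1$, for a Poisson point process with intensity measure $s\Q$, and $\X_n$, $n\in\N$, for a sample of $n$ independent points with law $\Q$. Many statistics in geometric probability have the form
\begin{equation}\label{stat}
H_s=h_s(\P_s)=\sum_{x\in\P_s}\xi_s(x,\P_s),\qquad H_n'=h_n(\X_n)=\sum_{x\in\X_n}\xi_n(x,\X_n),
\end{equation}
where the score at $x$ depends, with high probability, only on the points close to $x$. The limit theory of such stabilizing functionals was initiated in \cite{PY}.

Let $H$ be either statistic, let $\sigma^2$ and $\kappa_3$ be its variance and third cumulant, and put $Z:=(H-\E H)/\sigma$. With $N$ a standard Gaussian variable, let $d_K(Z,N):=\sup_x|\Prob(Z\le x)-\Prob(N\le x)|$. Building on \cite{LPS}, Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} showed that exponential stabilization, a moment condition and a variance lower bound imply
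\begin{equation}\label{BE}
d_K(Z,N)=O(1/\sigma).
\end{equation}
By analogy with sums of i.i.d.\ variables, they call this rate presumably optimal. For i.i.d.\ sums the matter was settled by Esseen \cite{Es1,Es2}, who proved that
\begin{equation}\label{Esseen}
d_K(Z,N)=\frac1{\sqrt{2\pi}}\Big(\frac{\ell}{2\sigma}+\frac{|\kappa_3|}{6\sigma^3}\Big)+o\Big(\frac1\sigma\Big).
\end{equation}
Here $\ell$ is the maximal span of the summands, and $\ell=0$ in the non-lattice case.

For integer-valued functionals, an argument of Englund \cite{En} shows that the order in \eqref{BE} cannot be improved; see \cite{SY,Th}. It does not identify the constant, and it says nothing about lengths and volumes. The recent papers \cite{TY,Th} extend the upper bound \eqref{BE} to further functionals. Cong and Xia \cite{CX} prove it in total variation, up to logarithmic factors, for Poisson input in $\R^d$. Penrose and Peres \cite{PP} give leading-order local limit theorems for several models. Asymptotic expansions are available for weakly dependent sequences and lattice fields under conditional Cram\'er conditions \cite{GH,Je}, and for predictable Poisson integrals \cite{Pr}. For samples of fixed size there are expansions for one-dimensional spacings \cite{DHK} and for symmetric statistics with a dominant linear part \cite{BGZ}. The statistics $H_n'$ typically lack such a part.

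Our first goal is to prove \eqref{Esseen} for stabilizing functionals. The role of the summand is played by the add-one cost $\Delta_s$, the change in $H_s$ caused by inserting a point with law $\Q$. In the homogeneous case, which includes translation invariant scores on a torus, Theorem \ref{thm:hom} gives \eqref{Esseen} for every non-degenerate functional in our class. Thus the rate \eqref{BE} can be improved if and only if $\ell=0$ and $\kappa_3=o(\sigma^2)$. Theorem \ref{thm:exact} treats general spaces and variances of surface order.

Our second goal is to describe the law of $H$ to every order. Theorem \ref{thm:exp} does this under a Cram\'er or an aperiodicity condition on the law of $\Delta_s$. It covers $H_n'$ as well as $H_s$, although all of its hypotheses refer to Poisson input.

Our third goal is to test the presumption of optimality on the examples of \cite{LSY}. We find the exact constant for clique counts and for the vertex number of random polytopes. For the volume of the Voronoi approximation the rate \eqref{BE} is not optimal: in the plane it improves from $s^{-1/4}$ to $s^{-1/2}$. For edge lengths of nearest neighbors graphs and intrinsic volumes of random polytopes we obtain complete expansions. In these two cases the question of optimality is reduced to the size of $\kappa_3$, which we do not evaluate. Throughout, we assume more moments than \cite{LSY} does.

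The proofs rest on two bounds for characteristic functions on the Poisson space. At low frequencies we iterate a covariance identity, in the spirit of \cite{NP}, and solve a differential equation as in \cite{Ti}. At high frequencies we integrate by parts against $e^{-iD_xF}-1$, a device due to Picard \cite{Pi}. We iterate it within an algebra of local sums, gaining a power of the variance at each step. Binomial input is reached by Fourier inversion in the number of points, a classical technique \cite{Ho}.

Section \ref{sec:main} states the main results. Section \ref{sec:bounds} contains the two bounds, Section \ref{sec:proofs} deduces the main results from them, and Section \ref{sec:appl} treats the applications.

\section{Main results}\label{sec:main}

We assume that $\dd$ is measurable and that, for some $\gamma,C_0>0$, its closed balls satisfy
\begin{equation}\label{growth}
\Q(B(x,r))\le C_0r^\gamma,\qquad x\in\XX,\ r>0.
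\end{equation}
Put $\dd_s:=s^{1/\gamma}\dd$. Points may carry i.i.d.\ marks, which we suppress from the notation. Every inserted point then receives an independent mark, and expectations and integrals over $\XX$ include the marks.

Configurations $\mu$ are finite counting measures, $|\mu|$ is the number of points, and $\mu\pm x$ denotes insertion or deletion of $x$. The difference operators are
$$
D_xf(\mu):=f(\mu+x)-f(\mu),\qquad D^2_{x,y}f:=D_yD_xf.
$$
Fix $b\ge0$ and a non-empty $K\subset\XX$ for which $\dd(\cdot,K)$ is measurable, and set
$$
a_s(x):=(1+\dd_s(x,K))^{-b},\qquad I_s:=s\int_\XX a_s\,\dd\Q\le s.
$$
We assume that $\liminf_{s\to\infty}\log I_s/\log s>0$. The choice $K=\XX$ gives $I_s=s$, whereas a compact smooth hypersurface $K$ in a cube of $\R^d$ gives $I_s=\Theta(s^{(d-1)/d})$ when $b>1$. A quantity is {\em negligible} if it is $O(s^{-q})$ for every $q$.

Let $(h_s)_{s\ge1}$ be measurable real functions of configurations such that $H_s=h_s(\P_s)$ has finite moments of all orders. Say that $(h_s)$ is {\em rapidly stabilizing} if for every $p\in\N$ there is a constant $C_p$ such that
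\begin{align}
\|D_xh_s(\P_s+\A)\|_p&\le C_p(1+\dd_s(x,K))^{-p},\label{S1}\\
\|D^2_{x,y}h_s(\P_s+\A)\|_p&\le C_p(1+\dd_s(x,y))^{-p}\label{S2}
\end{align}
for all $s\ge1$, almost all $x,y\in\XX$ and almost all tuples $\A$ of at most $p$ points. The functions $h_s$ need not be sums of scores. When they are, it suffices that the Poisson hypotheses of \cite{LSY} hold for all moments and any fixed number of inserted points.

\begin{prop}\label{prop:scores}
Let $h_s$ be as in \eqref{stat}. Suppose that for every $p\in\N$ there are constants $C,c,\alpha>0$ and measurable radii $R_s(x,\mu)$ such that for all $s\ge1$, $x\in\XX$, $r\ge0$ and $|\A|\le p$:
\begin{itemize}
\item[(i)] $\xi_s(x,\mu+x+\A)$ is unchanged when the points outside $B(x,R_s(x,\mu))$ are deleted, and $\Prob(R_s(x,\P_s)\ge r)\le C\exp(-c(s^{1/\gamma}r)^\alpha)$;
\item[(ii)] $\E|\xi_s(x,\P_s+x+\A)|^p\le C$;
\item[(iii)] $\Prob(\xi_s(x,\P_s+x+\A)\ne0)\le C\exp(-c\,\dd_s(x,K)^\alpha)$.
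\end{itemize}
Then $(h_s)$ is rapidly stabilizing.
\end{prop}

From now on $H$ stands for $H_s$ (the Poisson case) or for $H_s'=h_s(\X_s)$ with $s\in\N$ (the binomial case), and $\sigma$, $\kappa_3$, $Z$ refer to $H$. In both cases let
$$
\Delta_s:=D_Xh_s(\P_s),\qquad\chi_s(t):=\E e^{it\Delta_s},
$$
where $X$ has law $\Q$ and is independent of $\P_s$. Given $T\in(0,\infty]$, say that {\em condition} $(C_T)$ holds if there is a $c>0$ such that for all large $s$ and all $|t|\le T$,
\begin{align}
s(1-\operatorname{Re}\chi_s(t))&\ge cI_s\min\{t^2,1\}\quad\text{in the Poisson case},\label{CP}\\
s(1-|\chi_s(t)|)&\ge cI_s\min\{t^2,1\}\quad\text{in the binomial case}.\label{CB}
\end{align}
Say that $H$ is {\em lattice with span} $\ell>0$ if $(C_{\pi/\ell})$ holds and there are $y_s\in\R$ such that $\Prob(H\notin y_s+\ell\Z)$ is negligible. Let $\Phi$ and $\varphi$ be the distribution function and density of $N$.

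\begin{theo}\label{thm:exact}
Let $(h_s)$ be rapidly stabilizing and let $(C_T)$ hold for some $T>0$. Then $\sigma^2=\Theta(I_s)$, $\kappa_3=O(I_s)$, and the following statements hold.
\begin{itemize}
\item[(a)] We have $d_K(Z,N)=O(1/\sigma)$ and
$$
d_K(Z,N)\ge\frac{|\kappa_3|}{6\sqrt{2\pi}\,\sigma^3}-O(1/I_s).
$$
\item[(b)] If $(C_T)$ holds for every finite $T$, then \eqref{Esseen} holds with $\ell=0$. Moreover, for every $w>0$ and uniformly in $y\in\R$,
$$
\sigma\,\Prob(y<H\le y+w)=w\,\varphi\Big(\frac{y-\E H}\sigma\Big)+o(1).
$$
\item[(c)] If $H$ is lattice with span $\ell$, then \eqref{Esseen} holds with remainder $O(1/I_s)$.
\end{itemize}
\end{theo}

Call $(h_s)$ {\em homogeneous} if $K=\XX$ and there is a random variable $\Delta$ whose total variation distance from $\Delta_s$ is negligible. In this setting one of the cases (b) and (c) always occurs.

\begin{theo}\label{thm:hom}
Let $(h_s)$ be rapidly stabilizing and homogeneous. Put $\Delta^*:=\Delta$ in the Poisson case and $\Delta^*:=\Delta-\Delta'$ in the binomial case, where $\Delta'$ is an independent copy of $\Delta$. Suppose that $\Prob(\Delta^*\ne0)>0$. Let $\ell$ be the largest positive number with $\Delta^*\in\ell\Z$ a.s., and let $\ell:=0$ if there is none. Then $\sigma^2=\Theta(s)$ and \eqref{Esseen} holds. More precisely, Theorem \ref{thm:exact}(b) applies if $\ell=0$, and $H$ is lattice with span $\ell$ if $\ell>0$.
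\end{theo}

To state the higher order results, let $\He_j$ be the Hermite polynomials associated with $\varphi$, and put
$$
c_j:=\frac{\E\He_j(Z)}{j!},\qquad
\Psi_m(x):=\Phi(x)-\varphi(x)\sum_{j=3}^{3m}c_j\He_{j-1}(x),\qquad\psi_m:=\Psi_m'.
$$
The $c_j$ are polynomials in the cumulants of $Z$. In particular $c_3=\kappa_3/(6\sigma^3)$ and $\Psi_1(x)=\Phi(x)+c_3(1-x^2)\varphi(x)$.

\begin{theo}\label{thm:exp}
Let $(h_s)$ be rapidly stabilizing and let $m\in\N$. In both of the following cases $c_j=O(I_s^{-\lceil j/3\rceil/2})$ for all $j\ge3$.
\begin{itemize}
\item[(a)] If $(C_\infty)$ holds, then
\begin{equation}\label{edge}
\sup_{x\in\R}|\Prob(Z\le x)-\Psi_m(x)|=O\big(I_s^{-(m+1)/2}\big).
\end{equation}
In particular, \eqref{Esseen} holds with $\ell=0$ and remainder $O(1/I_s)$.
\item[(b)] If $H$ is lattice with span $\ell$, then
\begin{equation}\label{local}
\sup_{y\in y_s+\ell\Z}\Big|\frac\sigma\ell\,\Prob(H=y)-\psi_m\Big(\frac{y-\E H}\sigma\Big)\Big|=O\big(I_s^{-(m+1)/2}\big).
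\end{equation}
\end{itemize}
\end{theo}

\noindent{\em Remarks.} (i) {\em Small $T$.} In the Poisson case, $(C_T)$ holds for some $T>0$ if and only if $\Var H_s=\Omega(I_s)$. Indeed, the Poincar\'e inequality \cite[Theorem 18.7]{LP} gives $s\E\Delta_s^2\ge\Var H_s$, while $s\E\Delta_s^4=O(I_s)$ by \eqref{S1}; now use $1-\cos z\ge z^2/2-z^4/24$. The converse is part of Theorem \ref{thm:exact} and is close to the variance bounds of \cite{ST}.

\vskip.2cm
\noindent(ii) {\em Checking $(C_T)$.} Suppose that for a fixed probability measure $\vartheta$, some $c>0$ and all large $s$,
\begin{equation}\label{dom}
s\,\Prob(\Delta_s\in\cdot\,)\ge cI_s\,\vartheta(\cdot).
\end{equation}
Then $s(1-|\chi_s|)\ge cI_s(1-|\hat\vartheta|)$, where $\hat\vartheta$ is the characteristic function of $\vartheta$. Hence $(C_\infty)$ holds for both inputs if $\vartheta$ is absolutely continuous, and $(C_\pi)$ holds for both inputs if $\vartheta$ has atoms at $0$ and $1$.

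\vskip.2cm
\noindent(iii) {\em Homogeneity.} Let $\xi$ be a translation invariant score on $\R^d$ that is determined by the points within a radius $R$. Assume that $\{R\le r\}$ depends only on the points within distance $r$ and that $R$ has a stretched exponential tail. Evaluate $\xi$ on a flat torus of volume $s$, and couple the input with a stationary Poisson process on a ball of radius $s^{1/d}/4$ around the inserted point. The two add-one costs agree unless some point has a radius of order $s^{1/d}$ or reaches the inserted point from such a distance. This event has negligible probability, so the functional is homogeneous.

\vskip.2cm
\noindent(iv) {\em Faster rates are always close by.} Let $K=\XX$ and let \eqref{CB} hold with $T=\infty$. For bounded $\beta_s$, the functional $H_s+\beta_s|\P_s|$ satisfies \eqref{CP}. Its third cumulant is a cubic in $\beta_s$ with leading coefficient $s$ and all coefficients $O(s)$, so it vanishes for some bounded $\beta_s$. By Theorem \ref{thm:exp}(a), adding this constant to the scores produces the rate $O(1/s)$.

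\section{Bounds for characteristic functions}\label{sec:bounds}

In this section and the next we write $\eta:=\P_s$, $\lambda:=s\Q$ and $\langle x,y\rangle:=1+\dd_s(x,y)$, and we identify a function $F$ of configurations with $F(\eta)$. The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on fixed orders and exponents, and on the constants in the hypotheses. They never depend on $s$, on points of $\XX$, or on frequency parameters. By \eqref{growth},
\begin{equation}\label{int}
\int\langle x,y\rangle^{-\gamma-1}\,\lambda(\dd x)\lesssim1.
\end{equation}

A {\em weight} is a measurable $\omega\ge0$ with $\omega\le C$ and $\omega(y)\le\langle x,y\rangle^C\omega(x)$ for a constant $C$. Sums and products of weights are weights, and so are $a_s$ and bounded non-negative constants. A {\em field} is a measurable complex function $v_x(\mu)$ of a point and a configuration. Write $v\in\LL(\omega)$ if, for every $p\in\N$ and almost all $x$, $y$ and $\A$ with $|\A|\le p$,
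$$
\|v_x(\eta+\A)\|_p\lesssim\omega(x),\qquad\|D_yv_x(\eta+\A)\|_p\lesssim\omega(x)\langle x,y\rangle^{-p}.
$$
The field $x\mapsto D_xF$ is denoted by $DF$. A second difference is bounded by two first differences, so \eqref{S1} and \eqref{S2} give
\begin{equation}\label{DH}
Dh_s\in\LL(a_s^k)\quad\text{for every }k\in\N.
\end{equation}

With a field $v$ we associate two functionals and a field:
$$
J(v):=\int v_x\,\lambda(\dd x),\qquad S(v)(\mu):=\sum_{x\in\mu}v_x(\mu-x),\qquad(\Me v)_x:=\int_0^1P_uv_x\,\dd u.
$$
Here $P_uG(\mu)$ is the expectation of $G$ at the sum of a $u$-thinning of $\mu$ and an independent Poisson process with intensity measure $(1-u)\lambda$. We use two standard identities. The Mecke formula \cite[Theorem 4.4]{LP} states that
$$
\E\sum g(x_1,\dots,x_j,\eta)=\int\E g(x_1,\dots,x_j,\eta+x_1+\dots+x_j)\,\dd\lambda^j,
$$
where the sum runs over $j$-tuples of distinct points of $\eta$. If $F,G\in L^2(\Prob)$ and $DF,DG\in L^2(\Prob\otimes\lambda)$, then by \cite[Theorem 20.2]{LP}
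\begin{equation}\label{cov}
\Cov(G,F):=\E[GF]-\E G\,\E F=\E\int D_xG\,(\Me DF)_x\,\lambda(\dd x).
\end{equation}

\begin{lemm}\label{lem:calc}
Let $v\in\LL(\omega)$ and $v'\in\LL(\omega')$.
\begin{itemize}
\item[(a)] We have $vv'\in\LL(\omega\omega')$ and $\Me v\in\LL(\omega)$.
\item[(b)] If $Y$ is $J(v)$ or $S(v)$, then $Y$ has all moments, $\E|Y|\lesssim\int\omega\,\dd\lambda$ and $DY\in\LL(\omega)$.
\item[(c)] If $Y$ has all moments, $DY\in\LL(\omega)$ and $W\ge\max\{1,\int\omega^2\,\dd\lambda\}$, then $\|Y-\E Y\|_p\lesssim\sqrt W$ for every $p$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) The first claim follows from $D_y(v_xv_x')=(D_yv_x)\,v_x'(\cdot+y)+v_xD_yv_x'$ and H\"older's inequality. Next, $P_uv_x(\eta+\A)$ is a conditional expectation of $v_x(\tilde\eta+\A')$, where $\tilde\eta$ has the law of $\eta$ and $\A'$ is an independent random subset of $\A$. Also $D_yP_u=uP_uD_y$. Jensen's inequality gives the second claim.

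(b) Suppose that $\|g_x(\eta+\A)\|_p\le m(x)$ whenever $|\A|\le p$. Sort the $p$-tuples of points of $\eta$ according to which entries coincide. The Mecke formula and H\"older's inequality then give
\begin{equation}\label{mecke}
\|S(g)\|_p^p\le\sum_\Pi\prod_{U\in\Pi}\int m^{|U|}\,\dd\lambda,
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,p\}$. Together with Minkowski's inequality for $J(v)$, this proves the first two claims. For the third, note that
\begin{align*}
D_yS(v)(\mu)&=v_y(\mu)+\sum_{x\in\mu}D_yv_x(\mu-x),\\
D^2_{y,z}S(v)(\mu)&=D_zv_y(\mu)+D_yv_z(\mu)+\sum_{x\in\mu}D^2_{y,z}v_x(\mu-x).
\end{align*}
The quantity $D^2_{y,z}v_x$ is a difference of two values of $D_yv_x$, and also of two values of $D_zv_x$. Its $L^p$ norm is therefore $\lesssim\omega(x)\max\{\langle x,y\rangle,\langle x,z\rangle\}^{-q}$ for every $q$. The maximum is at least $\langle y,z\rangle/2$, and $\omega(x)\le\langle x,y\rangle^C\omega(y)$. Hence, with any fixed number of inserted points,
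$$
\|D_yv_x\|_p\lesssim\omega(y)\langle x,y\rangle^{-\gamma-1},\qquad
\|D^2_{y,z}v_x\|_p\lesssim\omega(y)\langle y,z\rangle^{-p}\langle x,y\rangle^{-\gamma-1},
$$
and likewise $\|D_yv_z\|_p\lesssim\omega(y)\langle y,z\rangle^{-p}$. Take $\mu=\eta+\A$. Bound the terms with $x\in\A$ one by one, and bound the sums over $x\in\eta$ by \eqref{mecke} and \eqref{int}. This gives $DS(v)\in\LL(\omega)$. For $J(v)$, integrate the same two bounds over $x$.

(c) We may assume that $Y$ is real and centered and that $p$ is even. By \eqref{cov}, (a) and H\"older's inequality,
$$
\E Y^p=\sum_{j=1}^{p-1}\binom{p-1}j\E\int Y^{p-1-j}(D_xY)^j(\Me DY)_x\,\lambda(\dd x)\lesssim W\big(1+\|Y\|_p^{p-2}\big).
$$
Since $W\ge1$, this implies $\|Y\|_p\lesssim\sqrt W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scores}]
Put $v_x(\mu):=\xi_s(x,\mu+x)$, so that $h_s=S(v)$. By (i), $D_yv_x(\eta+\A)$ vanishes unless $\dd(x,y)\le R_s(x,\eta)$. H\"older's inequality and (i)--(iii) thus give $v\in\LL((1+\dd_s(\cdot,K))^{-q})$ for every $q$. Now apply Lemma \ref{lem:calc}(b).
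\end{proof}

Our first bound concerns low frequencies. Write $\kappa_r(F)$ for the $r$th cumulant of $F$. Cumulant bounds for stabilizing scores go back to \cite{BY}; what we need in addition is the remainder in \eqref{low}.

\begin{theo}\label{thm:low}
Let $F$ be real with all moments, let $DF\in\LL(\omega)$, and put $W_r:=\int\omega^r\,\dd\lambda$. Then $|\kappa_r(F)|\lesssim W_r$ for $r\ge2$. If $W_3\lesssim1$, then for every $M\ge2$,
\begin{equation}\label{low}
\E e^{i(F-\E F)}=\exp\Big(\sum_{r=2}^M\frac{i^r\kappa_r(F)}{r!}\Big)+O(W_{M+1}).
\end{equation}
\end{theo}

\begin{proof}
For $z\in[0,1]$ let $G:=e^{iz(F-\E F)}$ and $f(z):=\E G$. We claim that if $1\le l\le M$, $Y$ has all moments and $DY\in\LL(\omega^l)$, then
\begin{equation}\label{ind}
\Cov(G,Y)=f(z)\sum_{j=1}^{M-l}b_jz^j+O(z^{M-l+1}W_{M+1}),
\end{equation}
where the $b_j$ do not depend on $z$ and $|b_j|\lesssim W_{l+j}$. We use downward induction on $l$. Since $D_xG=G(e^{izD_xF}-1)$, the identity \eqref{cov} and Taylor's formula give
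$$
\Cov(G,Y)=\sum_{j=1}^{M-l}\frac{(iz)^j}{j!}\E[GY_j]+O(z^{M-l+1}W_{M+1}),\qquad Y_j:=J\big((DF)^j\,\Me DY\big).
$$
For $l=M$ this is the claim. For $l<M$, Lemma \ref{lem:calc} gives $|\E Y_j|\lesssim W_{l+j}$ and $DY_j\in\LL(\omega^{l+j})$. Write $\E[GY_j]=f(z)\E Y_j+\Cov(G,Y_j)$ and apply the induction hypothesis to obtain \eqref{ind}.

Take $Y=F$ and $l=1$, and note that $f'(z)=i\Cov(G,F)$. Comparing Taylor coefficients of $f'/f$ at $0$ shows that $b_j=i^j\kappa_{j+1}(F)/j!$. This proves the cumulant bounds. With $Q(z):=\sum_{r=2}^M\kappa_r(F)(iz)^r/r!$, it also shows that $|f'-fQ'|\lesssim W_{M+1}$ on $[0,1]$. Finally,
$$
f(1)-e^{Q(1)}=\int_0^1(f'-fQ')(z)\,e^{Q(1)-Q(z)}\,\dd z.
$$
The quadratic part of $Q(1)-Q(z)$ is non-positive and the rest is $O(W_3)$, so \eqref{low} follows.
\end{proof}

Our second bound concerns high frequencies.

\begin{theo}\label{thm:high}
Let $F$ be real, and put $e_x:=e^{-iD_xF}-1$ and $\rho:=\int\E|e_x|^2\,\lambda(\dd x)$. Suppose that $\rho>0$ and that $e/B\in\LL(\omega)$ for a number $B>0$. If $W\ge\max\{1,\int\omega^2\,\dd\lambda\}$, then for every $k\in\N$,
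$$
|\E e^{iF}|\lesssim\big(B\sqrt W/\rho\big)^k.
$$
\end{theo}

\begin{proof}
Put $v:=e/B$, $G:=e^{iF}$ and $Y_0:=S(v)+J(\bar v)+\rho/B$. Since $e_x+\bar e_x=-|e_x|^2$, the functional $Y_0$ is centered, and $DY_0\in\LL(\omega)$ by Lemma \ref{lem:calc}(b). Define a linear operator $\mathsf T$ on functionals by
\begin{align}
\mathsf TY&:=YY_0+\sum_{x\in\eta}\big(Y(\eta-x)-Y(\eta)\big)v_x(\eta-x)\label{T}\\
&\phantom{:}=\frac\rho BY+YJ(\bar v)+\sum_{x\in\eta}Y(\eta-x)v_x(\eta-x).\notag
\end{align}
We have $G(\eta+x)v_x(\eta)=-G(\eta)\bar v_x(\eta)$. By the Mecke formula, the last two terms therefore cancel after multiplying by $G$ and taking expectations. Thus $\E[G\,\mathsf TY]=(\rho/B)\E[GY]$, and
$$
(\rho/B)^k\,\E G=\E[G\,\mathsf T^k1].
$$
It remains to show that $\|\mathsf T^k1\|_1\lesssim W^{k/2}$.

Call a functional {\em basic} if it is centered, has all moments, and its difference field is in $\LL(\omega)$. A {\em monomial of degree} $j$ is a product $W^{(j-r)/2}Y_1\cdots Y_r$, with $0\le r\le j$ and all $Y_i$ basic. By Lemma \ref{lem:calc}(c), each of its $L^p$ norms is $O(W^{j/2})$. It suffices to prove that $\mathsf T$ maps such a monomial to a combination, with bounded coefficients, of boundedly many monomials of degree $j+1$.

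This is clear for the first term in \eqref{T}. Since $Y_i(\eta-x)=Y_i(\eta)-D_xY_i(\eta-x)$ for $x\in\eta$, the second term equals
$$
W^{(j-r)/2}\sum_{\emptyset\ne U\subset\{1,\dots,r\}}(-1)^{|U|}\,S\Big(v\prod_{i\in U}DY_i\Big)\prod_{i\notin U}Y_i.
$$
The field inside $S$ belongs to $\LL(\omega^2)\subset\LL(\omega)$. By Lemma \ref{lem:calc}(b), the factor $S(\cdot)$ is a basic functional plus a constant of size $O(W)$. The basic part gives a monomial of degree $j+1$ times $W^{-|U|/2}$. The constant part gives a monomial of degree $j+1$ times $O(W^{(1-|U|)/2})$. Both coefficients are bounded because $|U|\ge1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:exact}, \ref{thm:hom} and \ref{thm:exp}}\label{sec:proofs}

Abbreviate $I:=I_s$, $a:=a_s$ and $\eps:=I^{-1/2}$. Until the proof of Theorem \ref{thm:hom} we assume that $(h_s)$ is rapidly stabilizing, that $(C_T)$ holds and that $s$ is large. Fix any $q_0>0$ and put $T_s:=\min\{T,s^{q_0}\}$. Let $\|u\|$ be the distance from $u\in\R$ to $2\pi\Z$.

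\begin{lemm}\label{lem:joint}
Let $|t|\le T_s$. Let $u=0$ in the Poisson case, and let $u\in\R$ be arbitrary in the binomial case. Put $W(t,u):=I\min\{t^2,1\}+s\|u\|^2$. Then for every $k\in\N$,
$$
\big|\E e^{i(tH_s+u|\eta|)}\big|\lesssim(1+W(t,u))^{-k}.
$$
\end{lemm}

\begin{proof}
We may assume that $W:=W(t,u)\ge1$. Choose a constant $\theta\in(0,1]$ with $s^{3\theta q_0}\lesssim I^{1/4}$, and put
$$
B:=\max\{1,|t|\}^\theta,\qquad\omega:=\min\{|t|,1\}\,a+\|u\|.
$$
Then $B^3\lesssim W^{1/4}$ and $\int\omega^2\,\dd\lambda\le2W$. For $F:=tH_s+u|\eta|$ the field $e$ of Theorem \ref{thm:high} satisfies
$$
|e_x|\le|e^{itD_xH_s}-1|+\|u\|,\qquad|D_ye_x|=|e^{itD^2_{x,y}H_s}-1|.
$$
Use $|e^{iz}-1|\le|z|$ if $|t|\le1$, and $|e^{iz}-1|\le2|z|^\theta$ otherwise. Together with \eqref{DH} this gives $e/B\in\LL(\omega)$ and $s\E|e^{it\Delta_s}-1|^2\lesssim B^2I\min\{t^2,1\}$.

By $(C_T)$ we have $\rho=2s\big(1-\operatorname{Re}(e^{iu}\chi_s(t))\big)\gtrsim I\min\{t^2,1\}$. Consequently
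$$
s\|u\|^2\lesssim s|e^{iu}-1|^2\le2\rho+2s\E|e^{it\Delta_s}-1|^2\lesssim B^2\rho,
$$
so that $W\lesssim B^2\rho$. Theorem \ref{thm:high} now bounds $|\E e^{iF}|$ by a multiple of $(B^3W^{-1/2})^{4k}\lesssim W^{-k}$.
\end{proof}

The Fourier transform of $\psi_m$ is $\hat\psi_m(\tau)=e^{-\tau^2/2}\big(1+\sum_{j=3}^{3m}c_j(i\tau)^j\big)$. The following proposition is the core of all three theorems.

\begin{prop}\label{prop:cf}
We have $\sigma^2=\Theta(I)$ and $c_j=O(\eps^{\lceil j/3\rceil})$ for $j\ge3$. In particular, each moment of $Z$ is bounded. For all $m,q\in\N$,
\begin{equation}\label{cf}
|\E e^{i\tau Z}-\hat\psi_m(\tau)|\lesssim\eps^{m+1}e^{-\tau^2/4}+\eps^q,\qquad|\tau|\le\sigma T_s.
\end{equation}
In the binomial case, moreover,
\begin{equation}\label{k3}
\kappa_3(H_s')=\kappa_3(H_s)+O\big(I^2/s+\sqrt I\big).
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1: normalization.} By the Mecke formula, $\Cov(Y,|\eta|)=\E J(DY)$ for the functionals $Y$ considered below. Let $\beta:=0$ in the Poisson case, and let $\beta:=\Cov(H_s,|\eta|)/s=O(I/s)$ in the binomial case. Put $\sigma_0^2:=\Var(H_s-\beta|\eta|)$. Lemma \ref{lem:calc}(c) gives $\sigma_0^2\le\Var H_s\lesssim I$.

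Apply Lemma \ref{lem:joint} with $t=L\eps$ and $u=-\beta t$, where $L$ is a large constant. The modulus of the characteristic function is then at most $1/2$. It is also at least $1-t^2\sigma_0^2/2$, so $\sigma_0^2\ge I/L^2$. Define
$$
U:=\frac{H_s-\E H_s-\beta(|\eta|-s)}{\sigma_0},\qquad V:=\frac{|\eta|-s}{\sqrt s},\qquad Z_0:=\frac{H-\E H_s}{\sigma_0}.
$$
In the Poisson case $Z_0=U$, and we set $v=0$ in what follows. In the binomial case $U$ and $V$ are uncorrelated with unit variance, and $Z_0$ has the law of $U$ given $|\eta|=s$.

{\em Step 2: low frequencies.} Call a polynomial in one or two variables {\em small} if its degree is bounded and each monomial of total degree $j$ has a coefficient $O(\eps^{\max\{1,\lceil j/3\rceil\}})$. Sums and products of small polynomials are small, and so is the Gaussian average over one variable. A small polynomial is $O(\eps^{1/4})$ when its arguments are $O(\eps^{-1/4})$. In that range, for any given $q$, its exponential equals $1+(\text{a small polynomial})+O(\eps^q)$.

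Both $DU$ and $DV$ lie in $\LL(\omega_0)$ with $\omega_0:=\eps a+s^{-1/2}$, and $\int\omega_0^r\,\dd\lambda\lesssim\eps^{r-2}$ for $r\ge2$. Let $|\tau|,|v|\le\eps^{-1/4}$, and apply Theorem \ref{thm:low} to $\tau U+vV$ with the weight $(1+|\tau|+|v|)\omega_0$. Then $W_3\lesssim\eps^{1/4}$ and $W_{M+1}\lesssim\eps^{(3M-5)/4}$. The $r$th cumulant is a homogeneous polynomial of degree $r$ in $(\tau,v)$ with coefficients $O(\eps^{r-2})$, so it is small for $r\ge3$. Hence for every $q$ there is a small polynomial $P$ with
\begin{equation}\label{joint}
\E e^{i(\tau U+vV)}=e^{-(\tau^2+v^2)/2}(1+P(\tau,v))+O(\eps^q).
\end{equation}

{\em Step 3: high frequencies and conditioning.} Let $|\tau|\le\sigma_0T_s$, $|v|\le\pi\sqrt s$ and $\max\{|\tau|,|v|\}\ge\eps^{-1/4}$. The left-hand side of \eqref{joint} is bounded by Lemma \ref{lem:joint} with $t=\tau/\sigma_0$ and $u=v/\sqrt s-\beta t$. Choose a constant $C_1\ge1$ with $\sqrt s|\beta t|\le C_1|\tau|$.

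If $2C_1|\tau|\ge\eps^{-1/4}$, then $W(t,u)\gtrsim\min\{\tau^2,I\}\gtrsim\eps^{-1/2}$. Otherwise $|v|\ge\eps^{-1/4}\ge2C_1|\tau|$, whence $|v|/2\le\sqrt s|u|\le3\pi\sqrt s/2$ and $W(t,u)\gtrsim v^2\ge\eps^{-1/2}$. In either case the characteristic function is negligible.

In the binomial case, Fourier inversion in $|\eta|$ gives
$$
\Prob(|\eta|=s)\,\E e^{i\tau Z_0}=\frac1{2\pi\sqrt s}\int_{-\pi\sqrt s}^{\pi\sqrt s}\E e^{i(\tau U+vV)}\,\dd v,
$$
and $\sqrt{2\pi s}\,\Prob(|\eta|=s)=1+O(\eps^2)$ by Stirling's formula. Thus in both cases, for every $q$ there is a small polynomial $p$ with
\begin{equation}\label{Z0}
\E e^{i\tau Z_0}=e^{-\tau^2/2}(1+p(\tau))+O(\eps^q),\qquad|\tau|\le\sigma_0T_s.
\end{equation}

{\em Step 4: identifying the coefficients.} Lemma \ref{lem:calc}(c) and $\Prob(|\eta|=s)\gtrsim s^{-1/2}$ give $\E|Z_0|^k\lesssim\sqrt s$ for every $k$. Let $g$ be the remainder in \eqref{Z0}. On $[-1,1]$ we have $|g|\lesssim\eps^q$ and $|g^{(k)}|\lesssim\sqrt s$. For $\delta\in(0,1]$, the Taylor polynomial of $g$ of degree $k-1$ is therefore $O(\eps^q+\delta^k\sqrt s)$ on $[-\delta,\delta]$. Hence
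\begin{equation}\label{taylor}
|g^{(j)}(0)|\lesssim\delta^{-j}\eps^q+\delta\sqrt s,\qquad j<k.
\end{equation}
Given $k$ and $q'$, take $\delta=\eps^{q'}/\sqrt s$ and then $q$ large. The right-hand side becomes $O(\eps^{q'})$.

In particular $\E Z_0=O(\eps)$ and $\varsigma:=\sigma/\sigma_0=1+O(\eps)$, so $\sigma^2=\Theta(I)$. We have $Z=(Z_0-\E Z_0)/\varsigma$, and
$$
\exp\Big(-\frac{i\tau\E Z_0}\varsigma-\frac{\tau^2}{2\varsigma^2}\Big)=e^{-\tau^2/2}\exp(\text{a small polynomial}).
$$
Expand the last factor for $|\tau|\le\eps^{-1/4}$; for larger $|\tau|$ all Gaussian terms are negligible. This shows that \eqref{Z0} also holds for $Z$ on $|\tau|\le\sigma T_s$, with another small polynomial $p$.

The Taylor coefficients at $0$ of $e^{\tau^2/2}\E e^{i\tau Z}$ are $i^jc_j$, where $c_0=1$ and $c_1=c_2=0$. Apply \eqref{taylor} again, with $q$ large. The coefficients of $1+p$ of degree $j\le3m$ then differ from $i^jc_j$ by $O(\eps^{m+1})$. Those of degree $j>3m$ are $O(\eps^{m+1})$ because $p$ is small. This proves \eqref{cf} and the bounds on $c_j$.

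{\em Step 5: the third cumulant.} The coefficient of $\tau^3$ in $P$ is $i^3\kappa_3(U)/6$. Each operation in Steps 3 and 4 changes it by $O(\eps^2)$, so $\kappa_3(H_s')=\kappa_3(H_s-\beta|\eta|)+O(\sqrt I)$. With $Y:=J(DH_s)$, the first identity of Step 1 gives the joint cumulants
\begin{align*}
\kappa(H_s,H_s,|\eta|)&=2\Cov(H_s,Y)+\E J((DH_s)^2),\\
\kappa(H_s,|\eta|,|\eta|)&=\E J(DY)+\E Y.
\end{align*}
Both are $O(I)$ by Lemma \ref{lem:calc}. Since $\beta=O(I/s)$ and $\kappa_3(|\eta|)=s$, we obtain \eqref{k3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Put $L:=\sigma T_s$. We first note that
\begin{equation}\label{integral}
\int_{-L}^L\frac{|\E e^{i\tau Z}-\hat\psi_m(\tau)|}{|\tau|}\,\dd\tau=O(\eps^{m+1}).
\end{equation}
Indeed, with $\hat\psi_{m+1}$ in place of $\hat\psi_m$ the integrand is bounded on $|\tau|\le\eps^{m+2}$, and \eqref{cf} bounds the remaining integral by $O(\eps^{m+2}\log(1/\eps))$. The difference $\hat\psi_{m+1}-\hat\psi_m$ contributes $O(\eps^{m+1})$.

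Esseen's smoothing inequality \cite[Chapter V]{Pe} bounds $\sup_x|\Prob(Z\le x)-\Psi_m(x)|$ by an absolute constant times the sum of the integral in \eqref{integral} and $\sup|\psi_m|/L$. Since $\sup|\psi_m|\le1$ for large $s$, we obtain
\begin{equation}\label{smooth}
\sup_x|\Prob(Z\le x)-\Psi_m(x)|\le O(\eps^{m+1})+\frac{C}{\sigma T_s}
\end{equation}
with $C$ absolute. For $T=\infty$, the choice $q_0=m+1$ gives \eqref{edge}. The last claim in (a) follows because $|1-x^2|\varphi(x)$ is maximal at $x=0$.

For (b), let $y\in y_s+\ell\Z$ and $z:=(y-\E H)/\sigma$. Up to a negligible error that is uniform in $y$,
$$
\frac\sigma\ell\,\Prob(H=y)=\frac1{2\pi}\int_{-\pi\sigma/\ell}^{\pi\sigma/\ell}e^{-i\tau z}\,\E e^{i\tau Z}\,\dd\tau.
$$
Insert \eqref{cf}, with $T=\pi/\ell$, to obtain \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The orders of $\sigma^2$ and $\kappa_3$ are in Proposition \ref{prop:cf}.

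(a) The upper bound follows from \eqref{smooth}. For the lower bound, take a probability density with finite first moment whose Fourier transform is supported in $[-1,1]$. Let $k$ be its dilation with Fourier support in $[-L,L]$, where $L:=\sigma\min\{T,1\}$. By Fourier inversion and \eqref{integral}, the convolution of $k$ with $\Prob(Z\le\cdot)-\Psi_1$ is $O(\eps^2)$. The convolution of $k$ with $\Psi_1-\Phi$ equals $c_3\varphi(0)+O(\eps^2)$ at the origin. Hence $d_K(Z,N)\ge|c_3|\varphi(0)-O(\eps^2)$.

(b) By \eqref{smooth}, $\limsup_s\sigma\sup_x|\Prob(Z\le x)-\Psi_1(x)|\le C/T$ for every $T$, so this upper limit is zero. Both assertions follow.

(c) Put $\delta:=\ell/\sigma$. Let $z_k$, $k\in\Z$, be the standardized lattice points in increasing order, and let $x_k:=z_k+\delta/2$. Sum \eqref{local} with $m=2$ over the $O(\eps^{-2})$ points with $|z_k|\le\eps^{-1}$. The other points carry negligible mass because $Z$ has bounded moments. The midpoint rule then gives, uniformly in $k$,
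$$
\Prob(Z\le x_k)=\Psi_2(x_k)+O(\eps^2)=\Psi_1(x_k)+O(\eps^2).
$$
Up to a negligible error, the distribution function of $Z$ is constant on $[z_k,z_{k+1})$. Therefore
$$
\sup_{z_k\le x<z_{k+1}}|\Prob(Z\le x)-\Phi(x)|=\varphi(x_k)\Big(|c_3|\,|1-x_k^2|+\frac\delta2\Big)+O(\eps^2).
$$
As a function of $x_k$, the main term is largest at $0$, and some $x_k$ lies within $\delta$ of $0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
By \eqref{S1}, $\Delta$ has all moments. Define $\Delta_s^*$ from $\Delta_s$ as $\Delta^*$ is defined from $\Delta$, and couple the two so that $\Prob(\Delta_s^*\ne\Delta^*)$ is negligible. Since $1-|\chi_s|\ge(1-|\chi_s|^2)/2$, the left-hand side of \eqref{CP}, respectively \eqref{CB}, is at least
$$
\frac s2\,\E(1-\cos t\Delta_s^*)\ge\frac s2\Big(\E(1-\cos t\Delta^*)-t^2\,\E\big[(\Delta^*)^2\mathbf 1_{\{\Delta_s^*\ne\Delta^*\}}\big]\Big).
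$$
The last expectation tends to zero. The function $t^{-2}\E(1-\cos t\Delta^*)$ extends continuously to $0$ and is positive for $|t|<2\pi/\ell$, where $2\pi/0:=\infty$. Thus $(C_T)$ holds for every $T<2\pi/\ell$. This settles the case $\ell=0$.

Let $\ell>0$. There is an $\alpha$ with $\Delta\in\alpha+\ell\Z$ a.s., and we take $\alpha=0$ in the Poisson case. Put $G(\mu):=h_s(\mu)-\alpha|\mu|$. Let $\eta'$ be an independent copy of $\eta$, and give all points independent uniform times in $[0,1]$. Let $\eta_u$ consist of the points of $\eta$ with time larger than $u$ and the points of $\eta'$ with time at most $u$. Each $\eta_u$ has the law of $\eta$.

By the Mecke formula, the expected number of jumps of $u\mapsto G(\eta_u)$ with size outside $\ell\Z$ is at most $2s\Prob(\Delta_s\notin\alpha+\ell\Z)$, which is negligible. Hence so is $\Prob(G(\eta)-G(\eta')\notin\ell\Z)$. It follows that $G(\eta)$ lies in a deterministic coset of $\ell\Z$ outside an event of negligible probability. Conditioning on $|\eta|=s$ multiplies this probability by at most $O(\sqrt s)$. So $H$ is lattice with span $\ell$, and Theorem \ref{thm:exact}(c) applies.
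\end{proof}

\section{Applications}\label{sec:appl}

In each example we verify rapid stabilization and the lower bound \eqref{dom}. Both concern Poisson input only, and no variance estimate is needed. We continue to write $\eta=\P_s$.

\subsection{Nearest neighbors graphs and clique counts}

Let $\XX\subset\R^d$ be a convex body with the Euclidean metric, and let $\Q$ have a density bounded away from zero and infinity. Take $K=\XX$ and fix $k\in\N$.

\begin{theo}\label{thm:graphs}
The following hold for Poisson and for binomial input, with $\sigma^2=\Theta(s)$.
\begin{itemize}
\item[(a)] Let $q>0$, and let $H$ be $s^{q/d}$ times the sum of the $q$th powers of the edge lengths in the directed or undirected $k$-nearest neighbors graph. Then \eqref{edge} holds for every $m$, and
$$
d_K(Z,N)=\frac{|\kappa_3|}{6\sqrt{2\pi}\,\sigma^3}+O(1/s).
$$
\item[(b)] Let $r>0$, and let $H$ count the cliques with $k+1$ vertices in the graph that joins points at distance at most $rs^{-1/d}$. Then \eqref{local} holds with $\ell=1$ for every $m$, and \eqref{Esseen} holds with $\ell=1$ and remainder $O(1/s)$.
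\end{itemize}
\end{theo}

\noindent{\em Remark.} The bound $O(s^{-1/2})$ for these statistics is in \cite[Sections 5.1 and 5.5]{LSY}. Leading-order local limit theorems for statistics of this kind appear in \cite{PP}.

\begin{proof}
(a) We use the scores from the proof of \cite[Theorem 5.1]{LSY}. As shown there, three times the distance from $x$ to its $k$th nearest neighbor is a radius of stabilization with an exponential tail. This distance can only decrease when points are inserted, and the score is at most $k$ times the $q$th power of the rescaled distance. So Proposition \ref{prop:scores} applies.

Dilate by $s^{1/d}$. With probability bounded below, the inserted point is at distance at least $20$ from the boundary; take it as the origin. Consider the event that
\begin{itemize}
\item $B(0,10)$ contains exactly $k+1$ points of $\eta$, namely $y_1,\dots,y_k$ in $B(2e_1,1/10)$ and one point in $B(3e_1,1/10)$;
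\item every unit ball centered on $\partial B(0,11)$ contains at least $k+1$ points.
\end{itemize}
The two requirements are independent, and each has probability bounded below. On this event every point of $\eta$ has $k$ other points closer to it than the origin. Hence $\Delta_s=\sum_{j=1}^k|y_j|^q$. The law of $(y_1,\dots,y_k)$ on the event dominates a fixed multiple of Lebesgue measure on $B(2e_1,1/10)^k$. The image of that measure under $\sum_j|y_j|^q$ is absolutely continuous. This gives \eqref{dom} and $(C_\infty)$.

(b) In the dilated picture, $D_xh_s$ is at most the $k$th power of the number of points in $B(x,r)$, and $D^2_{x,y}h_s=0$ if $|x-y|>r$. So $(h_s)$ is rapidly stabilizing. The add-one cost is $0$ if $B(x,r)$ is empty. It is $1$ if $B(x,r)$ contains exactly $k$ points, all in $B(x,r/2)$. Both events have probability bounded below, so $H$ is lattice with span $1$.\end{proof}

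\subsection{Set approximation via Voronoi tessellations}

Let $\Q$ be uniform on $\XX=[-1/2,1/2]^d$, $d\ge2$. Let $A\subset\operatorname{int}\XX$ be the closure of a non-empty open set with $C^2$ boundary. Denote by $A(\mu)$ the union of the Voronoi cells of $\mu$ in $\XX$ whose nuclei lie in $A$, and put $h_s(\mu):=s\Vol(A(\mu))$. With $K=\partial A$ and $b=2$ we have $I_s=\Theta(s^{(d-1)/d})$.

\begin{theo}\label{thm:vor}
For Poisson and for binomial input, $\sigma^2=\Theta(s^{(d-1)/d})$, the expansion \eqref{edge} holds for every $m$, and
$$
d_K(Z,N)=O\Big(s^{-\frac{d-1}d}+s^{-\frac{d+1}{2d}}(\log s)^{3d+2}\Big)=o(1/\sigma).
$$
\end{theo}

\noindent{\em Remark.} The rate in \cite[Theorem 5.4]{LSY} is $s^{-(d-1)/(2d)}$. It is therefore not optimal for this functional in any dimension $d\ge2$. The reason is that $A$ and its complement play symmetric roles near $\partial A$.

\begin{proof}
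Dilate by $s^{1/d}$, and write $\XX_s$ and $A_s$ for the dilated sets. Let $\zeta(y)$ be the indicator that the point of the configuration nearest to $y$ lies in $A_s$, with $\zeta=0$ for the empty configuration. Then $h_s=\int_{\XX_s}\zeta(y)\,\dd y$.

{\em Stabilization.} Consider the balls of radius at most $\diam\XX_s$ that are centered in $\XX_s$, contain $x$, and have no point of $\eta$ in their interior. Let $R(x)$ be the supremum of their radii. If $R(x)>r$, then shrinking such a ball towards $x$ shows that one of boundedly many fixed balls of radius $r/2$, centered in $\XX_s$, is empty. Hence $\Prob(R(x)>r)\le Ce^{-cr^d}$.

Let $\mu=\eta+\A$. If $D_x\zeta(y)\ne0$, then $|y-x|\le\dist(y,\mu)$, so $|y-x|\le R(x)$. Moreover, $x$ and the point of $\mu$ nearest to $y$ lie on different sides of $\partial A_s$, unless $\mu$ is empty. In either case $\dist(x,\partial A_s)\le2R(x)$. If $D^2_{x,z}\zeta(y)\ne0$, then also $|y-z|\le\dist(y,\mu)$, so $|x-z|\le2R(x)$. Since $|D_xh_s|\lesssim R(x)^d$, H\"older's inequality gives \eqref{S1} and \eqref{S2}.

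{\em The add-one cost.} The points $x\in A_s$ with $\dist(x,\partial A_s)\in[1,2]$ form a set of volume $\Theta(I_s)$. Take such an $x$ as the origin, with $e_d$ the outer normal at the nearest boundary point. For large $s$, the $2d$ balls $B(\pm4e_i,1/(10d))$ lie in $A_s$, except for the ball around $4e_d$, which misses $A_s$.

Suppose that each of these balls contains one point of $\eta$ and that $B(0,20d)$ contains no others. Then the cell of $x$ lies in $[-3,3]^d$ and is carved out of the cells of these $2d$ points. The add-one cost is the volume taken from the cell of the point near $4e_d$. This is a positive function of the $2d$ points, independent of $s$ and homogeneous of degree $d$. By polar coordinates it maps Lebesgue measure on the product of the balls to an absolutely continuous measure. This proves \eqref{dom} and $(C_\infty)$.

{\em The third cumulant.} By Theorem \ref{thm:exp}(a) and \eqref{k3}, it remains to show that
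\begin{equation}\label{vork3}
\kappa_3(H_s)=O\big(s^{(d-2)/d}L^{3d+2}\big),\qquad L:=\log s.
\end{equation}
Let $\zeta_L(y):=\zeta(y)$ if $B(y,L)$ contains a point of $\eta$, and $\zeta_L(y):=1/2$ otherwise. Let $\Sigma$ be the set of points within distance $L$ of $\partial A_s$. Outside an event of negligible probability, $H_s$ differs from $\int_\Sigma\zeta_L$ by a deterministic constant. Both variables are $O(s)$, so up to a negligible error
$$
\kappa_3(H_s)=\int_{\Sigma^3}\kappa\big(\zeta_L(y_1),\zeta_L(y_2),\zeta_L(y_3)\big)\,\dd y_1\,\dd y_2\,\dd y_3.
$$
The integrand is bounded, and by independence it vanishes unless $y_2,y_3\in B(y_1,4L)$.

Write $y_1=z+r\,n(z)$, where $z\in\partial A_s$, $n(z)$ is the outer normal and $|r|\le L$. The Jacobian of these coordinates is $1+O(Ls^{-1/d})$. Replace $A_s$ by its tangent half-space at $z$, both in $\zeta_L$ and in the domain of $y_2$ and $y_3$. Within $B(z,7L)$ this alters $A_s$ and $\Sigma$ by sets of volume $O(L^{d+1}s^{-1/d})$. The integral over $(y_2,y_3)$ therefore becomes $k(r)+O(L^{3d+1}s^{-1/d})$, where $k(r)=O(L^{2d})$ does not depend on $z$.

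Reflection in the tangent hyperplane preserves the law of the stationary Poisson process and exchanges $\zeta_L$ with $1-\zeta_L$. Thus $k$ is odd, and its integral over $[-L,L]$ vanishes. Integrating the error terms over $r$ and $z$ gives \eqref{vork3}.
\end{proof}

\subsection{Convex hulls of random samples}

Let $A\subset\R^d$, $d\ge2$, be a convex body with $C^2$ boundary and positive Gaussian curvature. Let $\Q$ be uniform on $\XX=A$. Write $V_j$ for the $j$th intrinsic volume and $f_0$ for the number of vertices.

\begin{theo}\label{thm:hull}
The following hold for Poisson and for binomial input, with $I_s$ and $\sigma^2$ both of order $s^{(d-1)/(d+1)}$.
\begin{itemize}
\item[(a)] If $h_s(\mu)=sV_j(\conv\mu)$ with $j\in\{1,\dots,d\}$, then \eqref{edge} holds for every $m$, and
$$
d_K(Z,N)=\frac{|\kappa_3|}{6\sqrt{2\pi}\,\sigma^3}+O\big(s^{-\frac{d-1}{d+1}}\big).
$$
\item[(b)] If $h_s(\mu)=f_0(\conv\mu)$, then \eqref{local} holds with $\ell=1$ for every $m$, and
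$$
d_K(Z,N)=\frac1{\sqrt{2\pi}}\Big(\frac1{2\sigma}+\frac{|\kappa_3|}{6\sigma^3}\Big)+O\big(s^{-\frac{d-1}{d+1}}\big).
$$
\end{itemize}
\end{theo}

\noindent{\em Remarks.} (i) {\em Previous work.} Central limit theorems for the volume and the face numbers are due to Reitzner \cite{Re}, and the rate $O(1/\sigma)$ is \cite[Theorem 5.5]{LSY}.

\noindent(ii) {\em Sources of the argument.} The metric below is that of \cite{LSY}. Difference operators of intrinsic volumes were estimated through caps in \cite{TTW}, and the configuration used for $f_0$ adapts one from \cite{Re}.

\begin{proof}
Assume that $B(0,2r_0)\subset A$. Put $\delta(x):=\dist(x,\partial A)$ and
$$
\dd(x,y):=\max\big\{|x-y|,\ |\delta(x)-\delta(y)|^{1/2}\big\}.
$$
The level sets of $\delta$ bound convex sets, so they have area $O(r^{d-1})$ in a Euclidean ball of radius $r$. The co-area formula thus gives \eqref{growth} with $\gamma=d+1$. For $K=\partial A$ and $b=3$ we get $\dd(x,K)=\Theta(\delta(x)^{1/2})$ and $I_s=\Theta(s^{(d-1)/(d+1)})$.

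The event $\mathcal G:=\{B(0,r_0)\subset\conv\eta\}$ fails with exponentially small probability. Distances and moments are bounded by powers of $s$, so we may work on $\mathcal G$ when checking \eqref{S1} and \eqref{S2}.

{\em Caps.} Let $h(\cdot,u)$ denote the support function. For a unit vector $u$, let $z(u)\in\partial A$ be the point with outer normal $u$, and put
$$
C(u,r):=\{z\in A:\ u\cdot z\ge h(A,u)-r^2\}.
$$
The map $u\mapsto z(u)$ is bi-Lipschitz, and at every boundary point $A$ lies between two tangent balls of fixed radii \cite[Section 3.2]{Sc}. Hence $\diam C(u,r)\lesssim r$ and $\Vol C(u,r)=\Theta(r^{d+1})$ for $r\lesssim1$. Also, the directions $u$ with $x\in C(u,r)$ form a set of diameter $O(r)$. For $z\in C(u',r)$,
$$
h(A,u)-u\cdot z=\big(h(A,u)-u\cdot z(u')\big)+u\cdot(z(u')-z)\lesssim|u-u'|^2+r^2+|u-u'|r.
$$
So there is a constant $c_*\ge1$ with
\begin{equation}\label{caps}
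C(u',r)\subset C\big(u,c_*(r+|u-u'|)\big).
\end{equation}

Call a cap {\em empty} if its interior contains neither the origin nor a point of $\eta$. Let $R=R(x)$ be the supremum of those $r$ for which $x$ lies in an empty cap $C(u,r)$. If $r<R\le2r$, then by \eqref{caps} one of boundedly many fixed caps $C(u',r/(2c_*))$ is empty. Summing over dyadic scales gives
\begin{equation}\label{Rtail}
\Prob(R>r)\le C\exp(-csr^{d+1}).
\end{equation}

{\em Stabilization.} Let $P:=\conv(\eta+\A)$. If $D_xh_s\ne0$, then $x\notin\operatorname{int}P$. In that case $x$ lies in an empty cap, and $\delta(x)\le R^2$. If the segment $[x,y]$ misses $\operatorname{int}P$, then an empty cap contains both $x$ and $y$, and $\dd(x,y)\lesssim R$.

Suppose instead that $[x,y]$ meets $\operatorname{int}P$. We show that $D^2_{x,y}h_s=0$. No direction $u$ has both $u\cdot x\ge h(P,u)$ and $u\cdot y\ge h(P,u)$. The sets $\conv(P,x)$ and $\conv(P,y)$ have intersection $P$ and union $\conv(P,x,y)$, so the claim for $V_j$ follows from the valuation property.

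For $f_0$, note first that $x$ is a vertex of $\conv(P,x,y)$ exactly when it is a vertex of $\conv(P,x)$, and likewise for $y$. Now let $w$ be a vertex of $P$. In the interior of its normal cone, the sets $\{u:u\cdot x\ge u\cdot w\}$ and $\{u:u\cdot y\ge u\cdot w\}$ are disjoint and relatively closed. By connectedness, they cover this interior only if one of them does. So $w$ is destroyed by inserting both points exactly when it is destroyed by inserting one of them, and it cannot be destroyed by each separately. This proves the claim for $f_0$.

It remains to bound $D_xh_s$. A vertex destroyed by $x$ lies in an empty cap with $x$, so $|D_xf_0|\le1+|\A|+\eta(B(x,CR))$. This has bounded moments by \eqref{growth}, \eqref{Rtail} and a dyadic decomposition in $R$. For $V_j$ we use Kubota's formula \cite[Section 5.3]{Sc}: $V_j(P)$ is a constant times the average of $\Vol_j(P|E)$ over the $j$-dimensional subspaces $E$.

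Suppose that $z\in\conv(P,x)$ projects outside $P|E$. Then some unit vector $u\in E$ has $u\cdot z>h(P,u)$, so $x,z\in C(u,R)$. All such $u$ are within $O(R)$ of one fixed direction, so the subspaces $E$ involved have measure $O(R^{d-j})$. For such an $E$, fix one admissible $u\in E$. By \eqref{caps}, all the points $z$ lie in $C(u,CR)$, whose projection to $E$ has volume $O(R^{j+1})$. Hence $0\le D_xh_s\lesssim sR^{d+1}$. In both cases \eqref{Rtail} and H\"older's inequality now give \eqref{S1} and \eqref{S2}.

{\em The add-one cost of $V_j$.} From now on $P:=\conv\eta$ and $r:=s^{-1/(d+1)}$. Let $\delta(x)\le r^2$; such points $x$ have $s\Q$-measure $\Theta(I_s)$. Let $u$ be the normal at the boundary point nearest to $x$, so that $x\in C(u,r)$.

Put $L:=4c_*^2$, and fix a box of volume $\Theta(r^{d+1})$ in $C(u,2Lr)\setminus C(u,Lr)$. With probability bounded below, $C(u,Lr)$ contains no point of $\eta$, and the points in the box have a convex hull $P_0$ of volume $\gtrsim r^{d+1}$. The set $P_1:=x+(P_0-x)/(4L^2)$ then lies in $\conv(P,x)\cap C(u,2r)$. If $|u'-u|\le r$, then \eqref{caps} gives
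$$
C(u,2r)\subset C(u',3c_*r)\subset C(u,Lr).
$$
So $P_1|E$ and $P|E$ are disjoint whenever $E$ contains such a $u'$. These subspaces have measure $\gtrsim r^{d-j}$. Since $\diam P_1\lesssim r$, we also have $\Vol_j(P_1|E)\gtrsim r^{d+1}/r^{d-j}$. By Kubota's formula, $D_xh_s\ge b_1$ for a constant $b_1>0$. As $s\E\Delta_s^2\lesssim I_s$, there is a constant $b_2>b_1$ with
\begin{equation}\label{mass}
s\,\Prob(\mathcal G,\ b_1\le\Delta_s\le b_2)\gtrsim I_s.
\end{equation}

On $\mathcal G$ the function $x\mapsto D_xh_s$ is convex. Indeed, $\Vol_j(\conv(P,x)|E)-\Vol_j(P|E)$ is a sum of positive parts of affine functions of $x$, one for each facet of $P|E$. The function also vanishes on $B(0,r_0)$. Along each ray from the origin it therefore maps length measure to a measure with a non-increasing density on $(0,\infty)$.

On $A\setminus B(0,r_0)$ the Jacobian of polar coordinates is bounded above and below. Hence the measure $s\Prob(\mathcal G,\ \Delta_s\in\cdot\,)$ on $(0,\infty)$ is comparable to one with a non-increasing density. By \eqref{mass}, that density is $\gtrsim I_s$ on $(0,b_1)$. This proves \eqref{dom} with $\vartheta$ uniform on $(0,b_1)$, and hence (a).

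{\em The add-one cost of $f_0$.} Clearly $\Prob(\Delta_s=0)$ is bounded below. Let $x$, $u$ and $r$ be as above. Take a regular $(d-1)$-simplex of circumradius $r$, orthogonal to $u$ and centered at $x-L_1r^2u$. Around each of its vertices place a box with side $cr^2$ in direction $u$ and sides $cr$ orthogonal to $u$. For $L_1$ large and $c$ small, these boxes are disjoint and lie in $A$.

Let $y_1,\dots,y_d$ be points in the respective boxes. The $d+1$ hyperplanes through the facets of $\conv(x,y_1,\dots,y_d)$ have normals within $O(r)$ of $u$. By \eqref{caps}, the caps that they cut off on the side of $u$ all lie in a fixed cap $C(u,L_2r)$, which we take to contain the boxes. With probability bounded below, $\eta$ has exactly one point $y_i$ in each box and no other point in this cap.

On this event, all other points of $\eta$ lie in the interior of the cone with apex $x$ spanned by $y_1,\dots,y_d$, and strictly below the hyperplane through $y_1,\dots,y_d$. Inserting $x$ creates the vertex $x$ and the edges $[x,y_i]$, and it leaves the hull unchanged below that hyperplane. So no vertex is destroyed and $D_xh_s=1$. Thus \eqref{dom} holds with atoms at $0$ and $1$, which proves (b).
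\end{proof}

\end{document}
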